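\documentclass[twocolumn,showpacs,prl]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{The Very Long Time Magnetization Decay of Spin Glass Models,
Derived from the Cooling Process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Far beyond the waiting time, the thermoremanent magnetization curves of
a spin glass merge into one nearly logarithmic decay. Existing
explanations postulate the distribution of barriers left by cooling. We
derive that distribution for trap dynamics on any rapidly mixing
landscape, and from it we obtain the decay exactly in the limit of a long
cooling time $\tau$. The decay does not depend on the waiting time, and
it is a function of $v=[(T_m/T_f)\ln t-\ln\tau]/\sqrt{\ln\tau}$, where
$T_m$ is the measuring temperature and $T_f$ the freezing temperature.
For the Sherrington-Kirkpatrick, mixed $p$-spin and random energy models
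with random hopping dynamics it has the universal form
$1-\sqrt{\Phi(2v)}$, with $\Phi$ the normal distribution function. For
Bouchaud's trap model it is $1-e^{-v^2/2}$, and it ends at the maximum
age $\tau^{T_g/T_m}$. In that model we also obtain the crossover from
$t/t_w$ aging in closed form. We prove that the decay is absent from the
isothermal remanent magnetization.
\end{abstract}

\maketitle

Magnets with random interactions have been known since the 1970s to
freeze into a spin glass phase\cite{Can72}. Their relaxation times cover
every scale that can be measured, so a sample below the transition
temperature $T_g$ is never in equilibrium. Its response depends on how
long it has been cold\cite{Lun83}, and also on how it was
cooled\cite{Zot03,Rod03}.

Both effects appear in the thermoremanent magnetization (TRM). The sample
is cooled in a field to a temperature $T_m$ and held there for a waiting
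time $t_w$. The field is then cut, and the magnetization is recorded a
time $t$ later. The usual description\cite{Sitges} adds a stationary term
to an aging term,
\begin{equation}
M_{TRM}=a\,t^{-\alpha}+M_{ag}(t/t_w). \label{eq:usual}
\end{equation}

Kenning, Rodriguez and Orbach\cite{KRO} found a third component in CuMn.
For $t\gg t_w$, curves with different waiting times fall onto a common
decay. Their data did not settle its functional form. They reproduced it
in the barrier model\cite{Joh96} by assuming that cooling populates all
barriers uniformly. This gives a logarithm, which they extrapolated to a
maximum age of about 3000 years. Later work extended the measurements and
simulations to other temperatures, with the same
assumption\cite{Ken10}. Sibani and Kenning\cite{SK10} obtained an
analytic formula for this ``end of aging'' from record dynamics. They
chose an exponential distribution of initial barriers, and left open its
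dependence on the cooling. Thus the central ingredient of the explanation
has remained an input. The rigorous results on aging in trap and mean
field models\cite{BBG02,BBC08} concern a constant temperature and do not
supply it.

In this study we start from equilibrium at high temperature and follow
the master equation through the cooling, the waiting time and the decay.
No initial distribution of barriers is assumed. To our knowledge this is
the first derivation of the third component from a spin glass
Hamiltonian and a cooling schedule. The idea that a state keeps the
population it had when its lifetime reached the cooling time is old. It
underlies N\'eel's blocking temperature\cite{Nee49} and Dyre's
approximate treatment of freezing at a moving demarcation
energy\cite{Dyr87}. We prove a precise form of it, with an error bound,
and solve for the resulting decay.

We use trap dynamics\cite{Bou92,BD95}. The states $\sigma$ carry a
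reference probability measure $\rho$, a depth $E_0(\sigma)$ and a moment
$m(\sigma)$. In a field $h$ the depth is $E=[E_0+hm]_+$, where
$[z]_+=\max(z,0)$. Time is measured in units of the attempt time
$\tau_0$. At inverse temperature $\beta$ a state is left at the rate
$e^{-\beta E}$, and the next state is drawn from a Markov kernel $P$ that
is symmetric with respect to $\rho$. The probability density $p$ relative
to $\rho$ obeys
\begin{equation}
\partial_t p=(P-1)\big(e^{-\beta E}p\big), \label{eq:master}
\end{equation}
which satisfies detailed balance. The system starts in equilibrium at
$\beta_0>0$ and is cooled to $\beta_m=1/T_m$ with
$dt/d\beta=\tau k(\beta)$. Here $k$ is any fixed, positive, continuously
differentiable function, so a constant cooling rate is included. We put
\[
L=\ln\tau,\qquad D=L^{1/4},
\]
and take the limit $L\to\infty$. We require rapid mixing: for some
$n\le L^3$ and every $\sigma$, the density of $P^n(\sigma,\cdot)$
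relative to $\rho$ is within $e^{-D}$ of one.

We solve two families of landscapes. Family (B) is Bouchaud's
model\cite{Bou92}. The depth $E_0$ is exponentially distributed with mean
$T_g=1$, the moment $m=\pm1$ is an independent fair sign, and both are
redrawn at each jump. Here $n=1$, and we set $\beta_f=1$.

Family (S) consists of $N$ Ising spins, with $\rho$ uniform and
$m=N^{-1/2}\sum_i\sigma_i$. The energy $-E_0$ is a centered Gaussian
Hamiltonian with covariance $N\xi(R)$, where $R$ is the overlap of two
configurations. We allow any polynomial $\xi(R)=\sum_{p\ge2}a_pR^p$ with
$a_p\ge0$ and $\xi(1)=1$. We also allow the random energy
model\cite{Der81}, for which $\xi(R)=0$ unless $R=1$, and $a_2=0$. The
kernel $P$ picks one spin and gives it a random sign. This is random
hopping dynamics\cite{BBG02,BBC08}. The eigenvalues of $P$ are $1-i/N$,
with multiplicity $\binom Ni$, so the mixing error is at most
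$(1+e^{-n/N})^N-1$ and $n=N^2$ suffices. We take $L=\beta_f^2N$, with
$\beta_f$ fixed and
\begin{equation}
\sup_{0<|R|\le1}\ \beta_f^2\,\xi(R)/I(R)<1, \label{eq:cond}
\end{equation}
where $2I(R)=(1+R)\ln(1+R)+(1-R)\ln(1-R)$. For the
Sherrington-Kirkpatrick (SK) model\cite{SK75}, $\xi=R^2$, this allows
every $T_f=1/\beta_f$ above the equilibrium transition.

In both families $\beta_0<\beta_f<\beta_m$, and $T_m$ may be any positive
temperature below $T_f$. Let $\mu$ be the distribution of a fair sign in
(B) and the standard Gaussian in (S). Let
$\mu_h\propto e^{\beta_fhm}\mu$. Its mean, $M_{fc}$, is $\tanh h$ in (B)
and $h/T_f$ in (S). With $x=T_m/T_f$, we define a reduced depth and a
reduced time,
\begin{equation}
y=\frac{\beta_fE-L}{\sqrt L},\qquad v(t)=\frac{x\ln t-L}{\sqrt L}.
\label{eq:yv}
\end{equation}
A state of reduced depth $y$ has the mean lifetime
$\ell(y)=\exp[(L+y\sqrt L)/x]$ at $T_m$, so $v(\ell(y))=y$.

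Our first result is the distribution left by cooling. On arrival at
$T_m$, the variables $y$ and $m$ are asymptotically independent, $m$ has
the distribution $\mu_h$, and ${\rm Prob}(y>v)\to\Psi(v)$, where
\begin{align}
\Psi(v)&=1-\exp\big(-[-v]_+^2/2\big) &&\text{in (B)},\label{eq:psiB}\\
\Psi(v)&=1-\sqrt{\Phi(2v)} &&\text{in (S)}.\label{eq:psiS}
\end{align}
Here $\Phi$ is the standard normal distribution function. In (S) the
convergence holds in probability with respect to the couplings. Neither
law depends on the shape of the cooling schedule, and
Eq.~(\ref{eq:psiS}) does not depend on $\xi$.

Our second result is the end of aging. Fix $v_w<v$. For $t=\ell(v)$ and
every waiting time $t_w\le\ell(v_w)$, the distribution of $m$ converges
to $\Psi(v)\mu_h+[1-\Psi(v)]\mu$. Hence
\begin{equation}
M_{TRM}=M_{fc}\,\Psi\big(v(t)\big),\label{eq:tail}
\end{equation}
with no dependence on $t_w$. In (S) the distribution is averaged over the
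couplings, and the magnetization means the first moment of its limit. In
(B) it is the ordinary average of $m$.

Our third result is the whole decay in (B), for any fixed field. For
$t_w=\ell(v_w)$ with $v_w$ fixed, and uniformly in $t\ge0$,
\begin{multline}
M_{TRM}=M_{fc}\,\Psi\big(v(t+t_w)\big)\\
+[1-\Psi(v_w)]\,A(t/t_w)+o(1).\label{eq:full}
\end{multline}
The aging function is
\begin{align}
A(\theta)&=\frac{e^{h}\,\Pi(\theta e^{h/x})-e^{-h}\,\Pi(\theta e^{-h/x})}
{2\cosh h},\label{eq:A}\\
\Pi(\theta)&=\frac{\sin\pi x}{\pi}\int_\theta^\infty
\frac{dz}{z^{x}(1+z)},\nonumber
\end{align}
where $\Pi$ is the familiar arcsine law of the trap model\cite{BD95}.

These formulas decide the form of the long time decay in the models. On a
stretch of $\ln t$ that is short compared with $\sqrt L$,
Eq.~(\ref{eq:tail}) is a logarithm with slope
$M_{fc}\,x\Psi'(v)/\sqrt L$. The uniform distribution of
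Ref.~\cite{KRO} is therefore correct locally, but it fails over a wider
range. In (B) the decay ends at $v=0$, that is, at
\begin{equation}
t_{max}=\tau^{T_g/T_m}.\label{eq:tmax}
\end{equation}
This age is set by the cooling. The landscape itself has no largest
barrier. A straight line drawn from a point $v<0$ reaches zero after a
further interval $(e^{v^2/2}-1)/|v|$ in $v$, while the true interval is
$|v|$. It overestimates $t_{max}$ for $|v|\gtrsim1.6$ and underestimates
it otherwise. In (S) the decay has no endpoint.

Equation (\ref{eq:full}) also accounts for the observation\cite{KRO} that
subtracting the long time decay spoils $t/t_w$ scaling. What remains
after the subtraction has the amplitude $1-\Psi(v_w)$, the fraction of
the ensemble released from its initial trap during the waiting time. This
amplitude depends on $t_w$. The same weighting appears in
Ref.~\cite{SK10}, there with an assumed distribution. The terms of order
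$\theta^{-x}$ cancel in Eq.~(\ref{eq:A}), so the curves merge as
\[
A(\theta)\simeq\frac{\sin\pi x\,\sinh(h/x)}{\pi(1+x)\cosh h}\,
\theta^{-1-x},\qquad\theta\to\infty .
\]

We now prove these results, beginning with the cooling of an arbitrary
landscape. Call a state mobile if $\beta E<L+D$, and frozen otherwise. It
freezes at $\beta_\sigma=\max\{\beta_0,(L+D)/E\}$. We suppose that some
states stay mobile up to $\beta_m$. This is clear in (B). It holds with
probability tending to one in (S), because the average of $E_0$ over
$\rho$ is $O(\sqrt N)$. Let $\bar E(\beta)$ be the mean depth of the
mobile states, weighted by $e^{\beta E}$. Define the blocked distribution
\begin{equation}
q=c(\beta')\,e^{\beta'E},\qquad\beta'=\min(\beta,\beta_\sigma),
\label{eq:q}
\end{equation}
where $dc/d\beta=-\bar Ec$ and $1/c(\beta_0)=\int e^{\beta_0E}d\rho$. The
derivative $s=\partial_\beta q$ is $(E-\bar E)q$ on mobile states and
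zero on frozen ones. It integrates to zero, so $q$ is a probability
density, and $q=p$ at $\beta_0$. Let $F$ be the frontier, the set where
$L-3D<\beta E<L+D$. Writing $\|\cdot\|$ for the norm of $L^1(\rho)$, we
claim that throughout the cooling
\begin{equation}
\|p-q\|\le2\int_{\beta_0}^{\beta_m}\!d\beta\int_F|s|\,d\rho
+O(L^5e^{-D}).\label{eq:bound}
\end{equation}
The constant in the last term depends only on the schedule.

To see this, write Eq.~(\ref{eq:master}) as
$\partial_\beta p={\cal L}p$, with
${\cal L}=\tau k\,(P-1)e^{-\beta E}$. This evolution contracts the norm.
The distance from $p$ to a trial function is therefore at most the
initial distance plus the integrated norm of the residual. Any jump of
the trial function counts with its norm.

The function $e^{-\beta E}q$ equals $c$ on mobile states. On frozen
states both it and $c$ are at most $e^{-L-D}q$, because $c$ decreases.
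Since $P-1$ annihilates constants, $\|{\cal L}q\|\le2ke^{-D}$. Similarly
$q\ge ce^{L-D}$ wherever $\beta E\ge L-D$, so
\begin{equation}
c\,\rho\{\beta E\ge L-D\}\le e^{D-L}.\label{eq:few}
\end{equation}

It remains to cancel $s$. Put $s_1=\kappa(\beta E)s$ and $s_2=s-s_1$,
where $\kappa$ is one below $L-3D$, zero above $L-2D$, and linear in
between. Then $s_2$ vanishes outside $F$ and $|s_2|\le|s|$. The number
$E_*=(L+D)/\beta_0$ bounds $|E-\bar E|$ on mobile states, so
$\|s_1\|\le E_*$ and $|s_1|\le E_*ce^{L-2D}$. Define
\[
f=\sum_{i=0}^{n-1}P^is_1,\qquad
r=-\frac{f}{\tau k}\min\big(e^{\beta E},e^{L-D}\big),
\]
and $\chi=[1-e^{L-D-\beta E}]_+$. Direct substitution gives
${\cal L}r=s_1-P^ns_1+(P-1)(\chi f)$. The residual of $q+r$ is thus
\begin{multline}
(\partial_\beta-{\cal L})(q+r)=s_2+P^ns_1-{\cal L}q\\
-(P-1)(\chi f)+\partial_\beta r.\label{eq:res}
\end{multline}
Since $\int s_1d\rho=-\int s_2d\rho$, mixing gives
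$\|P^ns_1\|\le\|s_2\|+E_*e^{-D}$. Since $P$ does not increase the
supremum, $|f|\le nE_*ce^{L-2D}$, and Eq.~(\ref{eq:few}) gives
$\|\chi f\|\le nE_*e^{-D}$. Also $\|r\|\le nE_*e^{-D}/k$.

For the last term of Eq.~(\ref{eq:res}) we bound the total variation of
$s_1$ during the cooling. The factors $\kappa$ and $q$ contribute
$O(E_*^2)$. The factor $\bar E$ contributes at most $\int S\,|d\bar E|$,
where $S$ is the mobile mass of $q$. Reweighting changes $\bar E$ at a
rate equal to the variance of the mobile depths, which is at most
$E_*^2$. The freezing of a mass $\delta S$ changes it by at most
$E_*\delta S/S$, with $S$ the mass that remains mobile, and these masses
add up to at most one. The variation of $s_1$ is therefore $O(L^2)$, and
that of $f$ is $O(nL^2)$. The factor multiplying $f$ in $r$ is
$O(e^{-D})$, and its derivative is $O(Le^{-D})$. So the variation of $r$
is $O(L^5e^{-D})$, which proves Eq.~(\ref{eq:bound}).

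To evaluate $q$ we need equilibrium information only. Let $\nu_L$ be the
distribution of $(y,m)$ under the measure $e^{\beta_fE}d\rho/{\cal Z}$.
For a suitable normalization ${\cal Z}$,
\begin{equation}
\nu_L\to\nu(y)\,dy\;\mu_h(dm).\label{eq:nu}
\end{equation}
In (B) the joint density of $E$ and $m$ is $e^{-E+hm}/2$ for $E>|h|$, so
Eq.~(\ref{eq:nu}) holds with $\nu=1$ and ${\cal Z}=\sqrt L\cosh h$. In
(S) we show that it holds with $\nu=\Phi'$, together with convergence of
all exponential moments.

Let $W(a,b)$ be $\int e^{(\beta_f+a/\sqrt N)E_0+bm}d\rho$ divided by its
mean over the couplings. Gaussian integration shows that the mean of
$W(a,b)W(a',b')$ is the average, over two independent uniform
configurations, of
\[
\exp\Big[\Big(\beta_f+\frac{a}{\sqrt N}\Big)
\Big(\beta_f+\frac{a'}{\sqrt N}\Big)N\xi(R)+bb'R+O(N^{-1})\Big].
\]
The variable $\sqrt NR$ tends to a standard Gaussian. By
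Eq.~(\ref{eq:cond}) and the Chernoff bound
${\rm Prob}\{NI(R)>z\}\le2e^{-z}$, the exponential is uniformly
integrable. Its average tends to $(1-2\beta_f^2a_2)^{-1/2}$, uniformly
for bounded $a,b,a',b'$. The limit is the same if either factor, or both,
is replaced by $W_2$, the quantity $W(0,0)$ formed from the pair
interaction alone. Hence $W(a,b)-W_2\to0$ in mean square.

If $a_2=0$ then $W_2=1$. Otherwise we use the theorem of Aizenman,
Lebowitz and Ruelle\cite{ALR87}: above the transition, the zero field SK
partition function divided by its mean converges in distribution to a
lognormal variable. In either case $W(a,b)/W(0,0)\to1$ in probability.
The Laplace transform of $\nu_L$ is thus asymptotically equal to its
annealed value, which is the Gaussian of Eq.~(\ref{eq:nu}). The field
only shifts $b$ by $\beta_fh+O(N^{-1/2})$. Taking the positive part of
the depth changes the integrals by $e^{O(\sqrt L)}$, which is negligible
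because ${\cal Z}$ is of order $e^{L/2}$. Passing to subsequences, we may
treat the convergence as holding for a fixed sequence of couplings.

Now put $\beta=\beta_f(1+u/\sqrt L)$, so that
\[
\beta E=L+(y+u)\sqrt L+uy .
\]
The mobile states are those with $y<-u+o(1)$. On them
$q\,d\rho=C(u)e^{uy}d\nu_L$, where $C=c{\cal Z}e^{u\sqrt L}$. The
equation for $c$ becomes $d\ln C/du=-\bar y$, with $\bar y$ the mobile
mean of $y$. Let $u$ range over a compact set, which in (B) must lie in
$u>0$. There $\bar y$ is bounded and converges, and the mobile partition
function converges to
\[
Z(u)=\int_{-\infty}^{-u}e^{uy}\nu(y)\,dy .
\]
Since $Z'=\bar yZ-e^{-u^2}\nu(-u)$, any limit of the mobile mass $S=CZ$
obeys
\begin{equation}
\frac{d\ln S}{du}=-\frac{e^{-u^2}\nu(-u)}{Z(u)}.\label{eq:S}
\end{equation}
In (B), $Z=e^{-u^2}/u$ and the right side is $-u$. In (S),
$Z=e^{u^2/2}\Phi(-2u)$ and the right side is $-\Phi'(2u)/\Phi(-2u)$.

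To fix the constant of integration, note that a state $\sigma$ that is
frozen at $\beta$ satisfies
\begin{equation}
q(\sigma)\le e^{\beta E(\sigma)}\Big/
\int_{\text{mobile at }\beta}e^{\beta E}d\rho .\label{eq:early}
\end{equation}
Indeed, normalization gives this inequality with $\beta_\sigma$ in both
exponents. The ratio then increases with the inverse temperature, because
$\sigma$ is deeper than every state in the integral. In (S),
Eq.~(\ref{eq:early}) gives $1-S(u)\le\Phi(2u)/\Phi(-2u)$, so $S\to1$ as
$u\to-\infty$. In (B) we apply it twice. At $u=-\delta<0$ the mobile
partition function diverges with $L$ while the frozen one stays bounded,
so a vanishing mass has frozen. At $u=\delta$ it shows that the mass
frozen between $-\delta$ and $\delta$ is at most
$2e^{\delta^2}\sinh\delta^2+o(1)$. Hence $S\to1$ as $u\downarrow0$.
Therefore
\[
S=e^{-u^2/2}\ \text{ in (B)},\qquad S=\sqrt{\Phi(-2u)}\ \text{ in (S)}.
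\]
A state freezes at $u=-y+o(1)$. The final blocked distribution thus
converges to $C(-y)e^{-y^2}\nu(y)dy\,\mu_h(dm)$. By Eq.~(\ref{eq:S}) this
has unit mass, and its mass above $v$ is $1-S(-v)=\Psi(v)$.

We must still show that the frontier term in Eq.~(\ref{eq:bound})
vanishes. For each state, $\int|s|d\beta$ over the frontier is the
variation of $q$ while that state crosses it. During the crossing
$\bar E-E\le4D/\beta$, and $\ln\beta$ changes by $O(D/L)$. So the total
decrease of $\ln q$ is $O(D^2/L)=o(1)$, and the variation is at most
twice the final value of $q$. Now choose a compact set $K$ of values of
$y$, lying in $y<0$ for (B), that carries all but an arbitrarily small
part of the final mass. States outside $K$ contribute at most twice that
part. For states in $K$ we have $|E-\bar E|=O(\sqrt L)$ during the
crossing, so their variation is only $O(D/\sqrt L)$ times their final
$q$. Thus $\|p-q\|\to0$, and Eqs.~(\ref{eq:psiB}) and (\ref{eq:psiS}) are
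proved.

We turn to the decay. Let $y_0$ be the reduced depth in zero field, and
put $\Lambda(a)=e^{L+a\sqrt L}/{\cal Z}$. For fixed $a$,
\begin{equation}
\rho\{y>a\}=\frac{e^{o(\sqrt L)}}{\Lambda(a)},\quad
\int_{y\le a}\!\!e^{\beta_mE}d\rho\le e^{o(\sqrt L)}
\frac{\ell(a)}{\Lambda(a)}.\label{eq:count}
\end{equation}
In (B) these are elementary integrals. In (S) they follow from
$d\rho=d\nu_L/\Lambda(y)$, since $\nu_L$ has bounded total mass and gives
a positive limiting mass to $\{a+\epsilon<y<a+2\epsilon,\ |m|\le1\}$ for
every $\epsilon>0$. The same estimates hold in zero field, and the first
also holds for the set where both $y$ and $y_0$ exceed $a$. We also note
from the form of $q$ that $q\le{\rm const}\times\Lambda(y)$ for $y\in K$.

Take $t=\ell(v)$ and $0<4\epsilon<v-v_w$. Suppose that cooling leaves the
system in a state with $y>v+\epsilon$. Since $m$ is of order one, the
lifetime of this state greatly exceeds $t+t_w$, with or without the
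field. The system stays there and keeps the distribution $\mu_h$. Here
and below we discard events whose probability tends to zero.

Suppose instead that $y<v-4\epsilon$ and $y\in K$. The successive states
$Y_0,Y_1,\dots$ form a Markov chain with kernel $P$, whatever the field.
Choose $a$ between $v_w$ and $v-4\epsilon$, and let $G$ be the set where
both $y$ and $y_0$ exceed $a$. Each block of $n$ jumps ends in $G$ with
conditional probability at least $\rho(G)/2$. By Eq.~(\ref{eq:count}) the
chain reaches $G$ within $J=\Lambda(v-4\epsilon)$ jumps. A state in $G$
holds the system for longer than $t_w$. So at most $J$ jumps precede the
cut of the field.

Let $B=\{y_0>v-3\epsilon\}$. Replace the distribution of $Y_0$ by $q$, at
a total cost $o(1)$. For $i<n$, the bound on $q$ and the symmetry of $P$
show that the present case occurs together with $Y_i\in B$ with
probability at most ${\rm const}\times J\rho(B)$. For $i\ge n$, mixing
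bounds the probability of $Y_i\in B$ by $2\rho(B)$. As
$J\rho(B)=e^{-\epsilon\sqrt L+o(\sqrt L)}$, the chain avoids $B$ up to
step $J+n$. The first $n$ jumps after the cut are therefore completed
within the time $\Delta=\ell(v-2\epsilon)\ll t$.

From the end of these $n$ jumps the system follows a zero field process
$X$. Conditionally on everything before the cut, $X$ starts from $\rho$,
up to an error $e^{-D}$. The state that we observe is $X(t')$ for some
random $t'$ in $[t-\Delta,t]$. We show that $X$ does not jump in this
interval, so that the observed state is $X(t)$.

Let $w=e^{-\beta_mE}$ in zero field, and let $g$ be $w$ times the density
of $X$. Then $g(0)=w$ and $\partial_tg=w(P-1)g$. This generator is
self-adjoint and nonpositive for the weight $d\rho/w$. The mean jump rate
$j(t)=\int g(t)d\rho$ therefore satisfies $j(2t)=\int g(t)^2d\rho/w$, and
it is nonincreasing. Each block of $n$ jumps ends, with probability at
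least $\rho\{y_0>v\}/2e$, in a stay longer than $t$. The mean number of
jumps before $t$ is thus $O(n/\rho\{y_0>v\})$, and
$j(t)\le e^{o(\sqrt L)}\Lambda(v)/\ell(v)$. By the Cauchy-Schwarz
inequality and Eq.~(\ref{eq:count}), the probability that
$y_0\le v-\epsilon$ at time $t-\Delta$ is at most
\[
\Big[j(t)\!\int_{y_0\le v-\epsilon}\!\frac{d\rho}{w}\Big]^{1/2}
\le e^{-(1/x-1)\epsilon\sqrt L/2+o(\sqrt L)}.
\]
Any deeper state is left during a time $\Delta$ with probability at most
$\Delta/\ell(v-\epsilon)\to0$. So $X$ makes no jump in $[t-\Delta,t]$.

In (B) the moment of $X(t)$ is a fair sign, because moments and depths
are independent in zero field. In (S), reversing any fixed set of spins
preserves $\rho$, $P$ and the distribution of the Hamiltonian. Averaged
over the couplings, $X(t)$ is then uniform, and its moment converges to
$\mu$. Letting $\epsilon\to0$ and enlarging $K$ proves the second result,
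Eq.~(\ref{eq:tail}).

For Eq.~(\ref{eq:full}), observe that in (B) one jump in zero field
erases the mean moment. So $M_{TRM}$ is the average of $m$ over the event
that no jump follows the cut. Systems left by cooling with
$y>v_w+\epsilon$ do not move during the waiting time. They survive the
measurement if $y>v(t)+o(1)$, and decay if $y<v(t)-o(1)$. Since
$\max\{v_w,v(t)\}=v(t+t_w)+o(1)$, they give the first term of
Eq.~(\ref{eq:full}) as $\epsilon\to0$.

Systems with $y<v_w-\epsilon$ escape in a time $o(t_w)$. Their later
jumps form a renewal process whose holding times have a tail proportional
to $t^{-x}$. For such a process, the Dynkin-Lamperti
theorem\cite{Fel71} states that the time $t_r$ from $t_w$ to the next
renewal obeys ${\rm Prob}(t_r>\theta t_w)\to\Pi(\theta)$. In particular
the trap occupied at $t_w$ has $E>|h|$ with probability tending to one.
Given all the depths and holding times in the field, its moment then has
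the distribution $\mu_h$. Cutting the field multiplies the escape rate by
$e^{hm/x}$, so the survival probability becomes $\Pi(\theta e^{hm/x})$.
Multiplying by $m$ and averaging gives Eq.~(\ref{eq:A}). All the survival
probabilities are monotone in $t$ and have continuous limits running from
one to zero, so the convergence is uniform. This proves the third result.

The isothermal remanent magnetization (IRM) was used in Ref.~\cite{KRO}
to test whether the long time decay comes from cooling. In that protocol
the sample is cooled in zero field, and the field is applied for part of
the waiting time. Our proof of Eq.~(\ref{eq:tail}) applies without
change, since the states in $G$ are long lived in either field. The
systems that never move now carry the distribution $\mu$ in place of
$\mu_h$. For $v>v_w$ the IRM therefore tends to zero in both families,
while the TRM at the same time is $M_{fc}\Psi(v)$. The absence of the
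third component from the IRM is what the experiment found.

The results are limit theorems for trap dynamics. We have not proved them
for Glauber dynamics or for short range spin glasses, and the stationary
term of Eq.~(\ref{eq:usual}) lies outside their scope. In (S) the cooling
time is exponential in $N$ and the system freezes above its equilibrium
transition. A comparison with CuMn can thus be only indicative. Equation
(\ref{eq:tmax}) makes the maximum age fall as $T_m$ approaches $T_g$, as
observed\cite{Ken10}. For a cooling time of $100$~s and
$\tau_0=10^{-12}$~s, it gives about $10^5$~s at $x=0.83$. An age of
$10^{11}$~s would require $x\approx0.6$, so barriers that do not change
with temperature cannot account for the extrapolation of
Ref.~\cite{KRO} in model (B). Barriers that grow on
cooling\cite{Led91} would lower $x$. A direct test is to vary the cooling
time, which according to Eq.~(\ref{eq:tmax}) changes $\ln t_{max}$ by
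$1/x$ times the change in $\ln\tau$.

In conclusion, we have derived the state left by cooling at a finite
rate, and proved that it produces a magnetization decay that is
independent of the waiting time. The decay is locally logarithmic. Its
full form is the same for the SK, mixed $p$-spin and random energy
models. In Bouchaud's model it joins $t/t_w$ aging through a closed
formula, and it ends at an age fixed by the cooling time.

\end{document}
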